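\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Characters of finitary $2$-categories]{All characters of finitary $2$-categories\\ are cyclotomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

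\begin{abstract}
We prove that every character of the Grothendieck ring of an arbitrary finitary $2$-category in characteristic
zero takes values in cyclotomic integers. No adjunctions are needed, and neither the $2$-category nor its
Grothendieck algebra has to be semi-simple. For weakly fiat $2$-categories we prove an analogue of Vafa's
theorem, which yields a finite exponent $e$, and show that all character values lie in $\mathbb{Z}[\zeta_e]$.
Finally, we extend both results to graded $2$-categories and determine exactly which fields occur as
character fields.
\end{abstract}

\maketitle

\section{Introduction}\label{s0}

This article establishes an arithmetic restriction which applies to the decategorification of every
finitary $2$-category in characteristic zero, and of every finitary $2$-representation of such a $2$-category.

Two basic questions in $2$-representation theory are which algebras, and which of their modules, can be
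categorified. For finitary $2$-categories, introduced in \cite{MM1}, the main general tool has been positivity.
Indecomposable $1$-morphisms give a basis with non-negative structure constants, and the Perron-Frobenius
Theorem applies. This underlies the classification theorem of Mazorchuk and Miemietz in \cite{MM5}, the theory of
special modules in \cite{KM} and the analysis of action matrices in \cite{KMMZ}. However, positivity says nothing
about the fields over which simple modules are defined: every finite dimensional $\mathbb{Q}$-algebra is a direct
factor of an algebra with such a basis, see Subsection~\ref{s6.2}.

Our main result, Theorem~\ref{thmmain}, asserts that all characters of the Grothendieck ring of a finitary
$2$-category have values in cyclotomic integers, with an explicit bound on the conductor. Consequently, all simple
modules over this ring are defined over a cyclotomic field, as is the case for finite groups.
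If the $2$-category is weakly fiat, we attach to it a positive integer $e$, which generalizes the exponent of a
finite group, and prove in Theorem~\ref{thmexp} that all character values belong to $\mathbb{Z}[\zeta_e]$.
For graded $2$-categories, character values are Laurent polynomials in roots of the grading parameters with
cyclotomic integer coefficients, see Theorem~\ref{thmgraded}. Every field allowed by these results does occur,
see Theorem~\ref{thmfields}.

The closest statement in the literature is the theorem of Etingof, Nikshych and Ostrik, \cite[Theorem~8.51]{ENO},
for multi-fusion categories, that is, for $2$-categories which are both semi-simple and weakly fiat. It has become
a standard obstruction to the existence of fusion categories and subfactors, see e.g. \cite{CMS}. Its proof passes
to the Drinfeld center and uses the Galois symmetry of modular data from \cite{dBG,CG}. For a general finitary
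$2$-category there is no modular category to pass to. For fiat $2$-categories with strongly regular cells the
Grothendieck algebra is described in \cite{MMZ}. The model for our graded statement is the rationality theorem for
Hecke algebras, see \cite{BC,Lu}.

The proof has two steps. Given a module $V$ and a $1$-morphism $\X$, we first construct a sequence
$\nu_0,\nu_1,\nu_2,\dots$ in which $\nu_0$ is the character value of $\X$ and $\nu_n$, for $n>0$, is the trace of an
operator of order dividing $n$. We then show that this sequence satisfies a linear recurrence which can be run
backwards all the way to $n=0$.

Several of the ideas have predecessors. The numbers $\nu_n$ are modelled on the higher and generalized
Frobenius-Schur indicators of \cite{KSZ,NS1,NS2}, and the idea of recovering a dimension from indicators appears,
for spherical fusion categories, in \cite{NS1}. Linear recurrence of indicators of finite dimensional Hopf algebras
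is proved in \cite{Sh}. Our algebras $T(\B)$ are versions of Ocneanu's tube algebra, see \cite{Iz}, and of the
horizontal trace of \cite{BHLZ}, and the exchange of two directions behind Lemma~\ref{lemtau} is in the spirit of
\cite{BZN}. Theorem~\ref{thmvafa} is an analogue of results in \cite{Va,Et}. What is new here is a construction of
indicators with coefficients in an arbitrary module which uses no duality, together with a substitute,
Lemma~\ref{lemshift}, for invertibility of the twist.

The method needs characteristic zero, as it reads characters off from traces over the ground field. We make no
claim in positive characteristic.

Section~\ref{s1} fixes the setup and records some facts on recurrent sequences. Section~\ref{s2} defines the
indicators. The recurrence and the main result are proved in Section~\ref{s3}. Section~\ref{s4} treats the exponent
of a weakly fiat $2$-category and Section~\ref{s5} the graded case. Section~\ref{s6} contains applications and examples.

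\section{Preliminaries}\label{s1}

\subsection{Notation}\label{s1.1}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. We write $\zeta_n\in\Bbbk$ for a
primitive $n$-th root of unity.

Composition of $1$-morphisms and horizontal composition of $2$-morphisms are written as juxtaposition, and
vertical composition is denoted by $\circ$. In a horizontal composition, a $1$-morphism stands for its identity
$2$-morphism. For $\alpha:\F\to\F'$ and $\beta:\rG\to\rG'$, the interchange law thus reads
\begin{displaymath}
(\F'\beta)\circ(\alpha\rG)=\alpha\beta=(\alpha\rG')\circ(\F\beta).
\end{displaymath}

\subsection{Finitary and weakly fiat $2$-categories}\label{s1.2}

Following \cite{MM1,MM5}, a $2$-category $\cC$ is called {\em finitary} if
\begin{itemize}
\item its set of objects is finite;
\item every $\cC(\mathtt{i},\mathtt{j})$ is additive, $\Bbbk$-linear and idempotent split, with finite dimensional
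morphism spaces and finitely many indecomposables up to isomorphism;
\item horizontal composition is $\Bbbk$-bilinear and every $\one_{\mathtt{i}}$ is indecomposable.
\end{itemize}
The only property of {\em weakly fiat} $2$-categories that we use is that each $1$-morphism $\F$ has a right
adjoint $\F^*$.

The product of all $\cC(\mathtt{i},\mathtt{j})$ is a monoidal category under matrix multiplication, with unit
$\one:=\bigoplus_{\mathtt{i}}\one_{\mathtt{i}}$. We replace it by an equivalent small strict monoidal category,
whose objects and morphisms we continue to call $1$- and $2$-morphisms of $\cC$. In this way any two $1$-morphisms
can be composed.

\subsection{Characters}\label{s1.3}

Let $\Gr(\cC)$ be the split Grothendieck ring of this monoidal category. It is a free abelian group of finite rank
with the basis given by the classes $[\rU]$ of indecomposable $1$-morphisms. For a finite dimensional module $V$ over
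$\Bbbk\otimes_{\mathbb{Z}}\Gr(\cC)$, set
\begin{displaymath}
\chi_V(\X):=\tr\big([\X]:V\to V\big).
\end{displaymath}
We call $\chi_V$ a {\em character} of $\cC$. Since $[\X]$ is integral over $\mathbb{Z}$, all values of $\chi_V$ are
algebraic integers.

\subsection{Reversible sequences}\label{s1.4}

Let $\mathbb{K}$ be an algebraically closed field of characteristic zero. A sequence $(a_n)_{n\geq 0}$ in
$\mathbb{K}$ will be called {\em $d$-reversible} if there are $c_1,\dots,c_d\in\mathbb{K}$ such that
\begin{equation}\label{eqrev}
a_n=c_1a_{n+1}+c_2a_{n+2}+\dots+c_da_{n+d}\qquad\text{for all }n\geq 0.
\end{equation}

\begin{lemma}\label{lemseq}
Let $(a_n)_{n\geq 0}$ be $d$-reversible.
\begin{enumerate}[$($i$)$]
\item\label{lemseq.1} If $a_{n+1}=\dots=a_{n+d}=0$, then $a_0=\dots=a_n=0$.
\item\label{lemseq.2} All $a_n$ belong to one finitely generated subfield of $\mathbb{K}$.
\item\label{lemseq.3} We have $a_0\in\mathbb{Q}(a_1,a_2,\dots,a_{2d})$.
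\end{enumerate}
\end{lemma}

\begin{proof}
Claim~\eqref{lemseq.1} follows by downward induction. If all $c_i$ vanish, then so does the sequence. Otherwise
\eqref{eqrev} can be solved for the last term with a non-zero coefficient, so all $a_n$ lie in
$\mathbb{Q}(c_1,\dots,c_d,a_0,\dots,a_d)$. This gives claim~\eqref{lemseq.2}.

Let $\sigma$ be an automorphism of $\mathbb{K}$ which fixes $E:=\mathbb{Q}(a_1,\dots,a_{2d})$ pointwise, and let $S$
be the shift operator on sequences. The sequence $b_n:=a_n-\sigma(a_n)$ is annihilated by
$(1-\sum_ic_iS^i)(1-\sum_i\sigma(c_i)S^i)$ and hence is $2d$-reversible. As $b_1=\dots=b_{2d}=0$,
claim~\eqref{lemseq.1} yields $b_0=0$. Since $\mathbb{K}$ is algebraically closed of characteristic zero, the fixed
field of $\mathrm{Aut}(\mathbb{K}/E)$ is $E$. This proves claim~\eqref{lemseq.3}.
\end{proof}

\section{Indicators for finitary $2$-categories}\label{s2}

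In this section and in the next two, $\cC$ is a finitary $2$-category.

\subsection{The spaces $W_{\B}(\rG,\F)$}\label{s2.1}

For $1$-morphisms $\B,\F,\rG$, let $W_{\B}(\rG,\F)$ be the vector space spanned by symbols $[\Y,y]$, where $\Y$ is a
$1$-morphism and $y\in\Hom(\rG\Y,\F\Y\B)$, subject to linearity in $y$ and to the relations
\begin{equation}\label{eqrel}
[\Y,(\F s\B)\circ y]=[\Y',y\circ(\rG s)]\qquad\text{for }\ y:\rG\Y\to\F\Y'\B,\quad s:\Y'\to\Y.
\end{equation}
In other words, $W_{\B}(\rG,\F)$ is the coend of $\Hom(\rG\Y,\F\Y\B)$ over $\Y$.

If $\Y\cong\bigoplus_i\Y_i$, with inclusions $\iota_i$ and projections $p_i$, then \eqref{eqrel} gives
\begin{equation}\label{eqadd}
[\Y,y]=\sum_i\,[\Y_i,(\F p_i\B)\circ y\circ(\rG\iota_i)].
\end{equation}
Hence it suffices to let $\Y$ run through representatives of the indecomposable $1$-morphisms. In particular,
$W_{\B}(\rG,\F)$ is finite dimensional.

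\subsection{The algebras $T(\B)$}\label{s2.2}

Set $T(\B):=W_{\B}(\B,\one)$. This space is spanned by all $[\Z,z]$ with $z:\B\Z\to\Z\B$. For
$[\Y,y]\in W_{\B}(\rG,\F)$, define
\begin{equation}\label{eqprod}
[\Y,y]\cdot[\Z,z]:=[\Y\Z,(\F\Y z)\circ(y\Z)].
\end{equation}
By the interchange law, the relation \eqref{eqrel} for $s:\Y'\to\Y$ in the first factor is sent to the relation for
$s\Z$. Similarly, the relation for $t:\Z'\to\Z$ in the second factor is sent to the relation for $\Y t$. Thus
\eqref{eqprod} is well-defined. It turns $T(\B)$ into an associative algebra with unit $[\one,\id_{\B}]$ and
$W_{\B}(\rG,\F)$ into a right $T(\B)$-module.

We call $\theta_{\B}:=[\B,\id_{\B\B}]\in T(\B)$ the {\em twist} of $\B$. We have
\begin{equation}\label{eqtheta}
[\Y,y]\cdot\theta_{\B}=[\Y\B,y\B]\qquad\text{and}\qquad\theta_{\B}^n=[\B^n,\id_{\B^{n+1}}]\quad\text{for }n\geq 0.
\end{equation}
The twist need not be invertible. Put
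\begin{displaymath}
d(\B):=\dim T(\B)\leq\sum_{\rU}\dim\Hom(\B\rU,\rU\B),
\end{displaymath}
where $\rU$ runs through representatives of the indecomposable $1$-morphisms.

For $\B=\one$, we have $\theta_{\one}=1$ and $[\Y,y]\cdot[\Z,z]=[\Y\Z,yz]$. The algebra $T(\one)$ is the trace
decategorification of $\cC$, cf. \cite{BHLZ}.

\begin{lemma}\label{lempi}
There is an algebra homomorphism $\pi:T(\one)\to\Bbbk\otimes_{\mathbb{Z}}\Gr(\cC)$ such that
$\pi([\Y,\id_{\Y}])=[\Y]$ for all $\Y$.
\end{lemma}

\begin{proof}
For an indecomposable $\rU$ and $y:\Y\to\Y$, let $\tr_{\rU}(y)$ be the trace of the map induced by $y$ on
$\Hom(\rU,\Y)/\mathrm{rad}(\rU,\Y)$. The dimension of this space is the multiplicity of $\rU$ in $\Y$. By cyclicity
of the trace,
\begin{displaymath}
\pi([\Y,y]):=\sum_{\rU}\tr_{\rU}(y)\,[\rU]
\end{displaymath}
respects \eqref{eqrel}. It sends $[\Y,\id_{\Y}]$ to $[\Y]$, and it sends $[\Y,y]$ to zero if $y$ is nilpotent.

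Indecomposable $1$-morphisms have local endomorphism algebras. Therefore, by \eqref{eqadd}, the space $T(\one)$ is
spanned by symbols $[\Y,y]$ in which $y$ is an identity or is nilpotent. As $yz$ is nilpotent whenever $y$ or $z$ is,
$\pi$ is multiplicative on such symbols.
\end{proof}

\subsection{Loop operators}\label{s2.3}

Fix $1$-morphisms $\B$ and $\X$ and an integer $m\geq 0$. For $f:\X\F\to\F'\X$ and $\alpha:\F\to\F'$, define linear
maps $L^m_f$ and $\alpha_*$ from $W_{\B}(\X^m,\F)$ to $W_{\B}(\X^m,\F')$ by
\begin{displaymath}
L^m_f[\Y,y]:=[\X\Y,(f\Y\B)\circ(\X y)],\qquad \alpha_*[\Y,y]:=[\Y,(\alpha\Y\B)\circ y].
\end{displaymath}
The first formula makes sense because $\X\X^m\Y=\X^m\X\Y$. By the interchange law, $L^m_f$ sends the relation
\eqref{eqrel} for $s$ to the relation for $\X s$, while $\alpha_*$ sends it to the relation for $s$. The interchange law
also shows that both maps commute with the right action \eqref{eqprod} of $T(\B)$. For $f:\X\F\to\F'\X$ and
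$\alpha:\F'\to\F$, the definitions give
\begin{equation}\label{eqloop}
L^m_{(\alpha\X)\circ f}=\alpha_*\,L^m_f\qquad\text{and}\qquad L^m_{f\circ(\X\alpha)}=L^m_f\,\alpha_*.
\end{equation}

Taking $m=0$, $\F=\F'=\X^n$ and $f=\id_{\X^{n+1}}$, we obtain, for each $n\geq 0$, the {\em rotation}
\begin{displaymath}
R_n:W_{\B}(\one,\X^n)\to W_{\B}(\one,\X^n),\qquad [\Y,y]\mapsto[\X\Y,\X y].
\end{displaymath}

\begin{lemma}\label{lemrot}
For $n\geq 1$ and $w\in W_{\B}(\one,\X^n)$, we have $R_n^n(w)\cdot\theta_{\B}=w$.
\end{lemma}

\begin{proof}
Let $w=[\Y,y]$, where $y:\Y\to\X^n\Y\B$. Then $R_n^n(w)\cdot\theta_{\B}=[\X^n\Y\B,\X^ny\B]$. Apply \eqref{eqrel} to
the identity $2$-morphism of $\X^n\Y\B$, with $s=y$. This gives
\begin{displaymath}
[\X^n\Y\B,(\X^ny\B)\circ\id]=[\Y,\id\circ y]=w.\qedhere
\end{displaymath}
\end{proof}

\subsection{Definition of indicators}\label{s2.4}

Let $D$ be a unital subalgebra of $T(\B)$ and $V$ a finite dimensional left $D$-module. For an endomorphism $L$ of a
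right $T(\B)$-module of the form $W_{\B}(\rG,\F)$, denote by $\tr_V(L)$ the trace of $L\otimes\id_V$ on
$W_{\B}(\rG,\F)\otimes_DV$. We define the {\em indicators} of $\X$ with coefficients in $V$ by
\begin{displaymath}
\nu_n(\X,V):=\tr_V(R_n),\qquad n\geq 0.
\end{displaymath}

\begin{lemma}\label{lemind}
Let $V$ be a finite dimensional $\Bbbk\otimes_{\mathbb{Z}}\Gr(\cC)$-module, viewed as a module over $D=T(\one)$ via
$\pi$. Then $\nu_0(\X,V)=\chi_V(\X)$, and $\nu_n(\X,V)\in\mathbb{Z}[\zeta_n]$ for $n\geq 1$.
\end{lemma}

\begin{proof}
We have $W_{\one}(\one,\one)=T(\one)$, and $R_0$ is left multiplication by $[\X,\id_{\X}]$. Under the isomorphism
$T(\one)\otimes_{T(\one)}V\cong V$ it becomes the action of $[\X]$. For $n\geq 1$, Lemma~\ref{lemrot} gives
$R_n^n=\id$, so $\nu_n(\X,V)$ is a sum of $n$-th roots of unity.
\end{proof}

\subsection{Example: finite groups}\label{s2.5}

Let $G$ be a finite group and $\cG_G$ the corresponding $2$-category from \cite{MM5}. Its indecomposable
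$1$-morphisms are $\F_g$, for $g\in G$, with $\F_g\F_h=\F_{gh}$, and the only $2$-morphisms between them are scalar
multiples of identities. Then $T(\F_g)$ is the group algebra of the centralizer of $g$, and $\theta_{\F_g}=g$.
The space $W_{\one}(\one,\F_h)$ equals $\Bbbk G$ for $h=1$ and is zero otherwise. Hence, for a $G$-module $V$,
\begin{displaymath}
\nu_n(\F_g,V)=\begin{cases}\chi_V(g),&g^n=1;\\0,&\text{otherwise}.\end{cases}
\end{displaymath}
This sequence is periodic, the term $n=0$ included. The next section provides what remains of this periodicity in general.

\section{Cyclotomicity of characters}\label{s3}

\subsection{Auxiliary lemmata}\label{s3.1}

Fix $\B$, $D$, $V$ and $\X$ as in Subsection~\ref{s2.4}. The algebra $T(\B)$ supplies the coefficients. The
recurrence will come from a different algebra, namely $T(\X)$.

\begin{lemma}\label{lemtau}
For each $m\geq 0$, there is a linear map $\tau_m:T(\X)\to\Bbbk$ such that
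\begin{displaymath}
\tau_m([\F,f])=\tr_V(L^m_f)\qquad\text{for all }f:\X\F\to\F\X.
\end{displaymath}
Moreover, $\tau_0(\theta_{\X}^n)=\nu_n(\X,V)$ for all $n\geq 0$.
\end{lemma}

\begin{proof}
The operator $L^m_f$ depends linearly on $f$. The relations of $T(\X)$ are
\begin{displaymath}
[\F,(\alpha\X)\circ f]=[\F',f\circ(\X\alpha)]\qquad\text{for }\ f:\X\F\to\F'\X,\quad\alpha:\F'\to\F.
\end{displaymath}
By \eqref{eqloop}, the two sides are sent to $\tr_V(\alpha_*L^m_f)$ and $\tr_V(L^m_f\alpha_*)$, and these coincide.
The last claim follows from \eqref{eqtheta}.
\end{proof}

\begin{lemma}\label{lemshift}
For all $m\geq 0$ and $u\in T(\X)$, we have $\tau_{m+1}(u\,\theta_{\X})=\tau_m(u)$.
\end{lemma}

\begin{proof}
We may assume $u=[\F,f]$, so that $u\,\theta_{\X}=[\F\X,f\X]$. Define
\begin{align*}
P&:W_{\B}(\X^{m+1},\F\X)\to W_{\B}(\X^m,\F),&[\Y,y]&\mapsto[\X\Y,y],\\
Q&:W_{\B}(\X^m,\F)\to W_{\B}(\X^{m+1},\F\X),&[\Y,y]&\mapsto[\Y,(f\Y\B)\circ(\X y)].
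\end{align*}
The map $P$ sends the relation \eqref{eqrel} for $s$ to that for $\X s$, and $Q$ sends it to that for $s$. Both maps
commute with the right action of $T(\B)$. We compute
\begin{align*}
PQ[\Y,y]&=[\X\Y,(f\Y\B)\circ(\X y)]=L^m_f[\Y,y],\\
QP[\Y,y]&=[\X\Y,(f\X\Y\B)\circ(\X y)]=L^{m+1}_{f\X}[\Y,y].
\end{align*}
The claim now follows from $\tr_V(PQ)=\tr_V(QP)$.
\end{proof}

\begin{proposition}\label{proprec}
The sequence $\big(\nu_n(\X,V)\big)_{n\geq 0}$ is $d(\X)$-reversible.
\end{proposition}

\begin{proof}
Let $d=d(\X)$. Up to a non-zero scalar, the minimal polynomial of $\theta_{\X}$ has the form $t^mp(t)$, where
$p(t)=1-c_1t-\dots-c_dt^d$. For $n\geq 0$, applying Lemma~\ref{lemshift} $m$ times gives
\begin{displaymath}
\tau_0\big(\theta_{\X}^n\,p(\theta_{\X})\big)=\tau_m\big(\theta_{\X}^n\,p(\theta_{\X})\,\theta_{\X}^m\big)=\tau_m(0)=0.
\end{displaymath}
By Lemma~\ref{lemtau}, this is \eqref{eqrev} for $a_n=\nu_n(\X,V)$.
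\end{proof}

\subsection{Main result}\label{s3.2}

Let $N(\X)$ denote the least common multiple of $1,2,\dots,2d(\X)$.

\begin{theorem}\label{thmmain}
Let $\cC$ be a finitary $2$-category over $\Bbbk$. For every character $\chi_V$ of $\cC$ and every $1$-morphism
$\X$, we have $\chi_V(\X)\in\mathbb{Z}[\zeta_{N(\X)}]$.
\end{theorem}

\begin{proof}
Consider the indicators $\nu_n=\nu_n(\X,V)$ from Lemma~\ref{lemind}. By Proposition~\ref{proprec} and
Lemma~\ref{lemseq}\eqref{lemseq.3},
\begin{displaymath}
\chi_V(\X)=\nu_0\in\mathbb{Q}(\nu_1,\dots,\nu_{2d(\X)})\subset\mathbb{Q}(\zeta_{N(\X)}).
\end{displaymath}
It remains to recall that $\chi_V(\X)$ is an algebraic integer.
\end{proof}

\begin{corollary}\label{corsplit}
For some $n$, the quotient of $\mathbb{Q}(\zeta_n)\otimes_{\mathbb{Z}}\Gr(\cC)$ by its radical is a product of
matrix algebras over $\mathbb{Q}(\zeta_n)$. In particular, all simple subquotients of the decategorification of any
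finitary $2$-representation of $\cC$ are defined over $\mathbb{Q}(\zeta_n)$.
\end{corollary}

\begin{proof}
The center of a simple quotient of $\mathbb{Q}\otimes_{\mathbb{Z}}\Gr(\cC)$ is the image of its reduced trace.
It is therefore generated by the values of a character, and lies in a cyclotomic field by Theorem~\ref{thmmain}.
By class field theory, every central simple algebra over a number field is split by adjoining a suitable root of
unity, see \cite[Chapter~18]{Pi}.
\end{proof}

\section{The exponent of a weakly fiat $2$-category}\label{s4}

\subsection{Eigenvalues of the twist}\label{s4.1}

We will use the standard fact that the multiplicative group of a finitely generated field is the product of a finite
group and a free abelian group. In particular, an element of infinite order in such a group is an $\ell$-th power
for only finitely many primes $\ell$.

\begin{theorem}\label{thmvafa}
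If a $1$-morphism $\B$ of a finitary $2$-category has a right adjoint, then all eigenvalues of
$\theta_{\B}\in T(\B)$ are roots of unity.
\end{theorem}

\begin{proof}
Let $\X$ be the right adjoint of $\B$. The adjunction isomorphisms $\Hom(\B\Y,\Y'\B)\cong\Hom(\Y,\X\Y'\B)$ are
natural in $\Y$ and $\Y'$ and commute with horizontal composition on the right. They induce an isomorphism
$T(\B)\cong W_{\B}(\one,\X)$ of right $T(\B)$-modules.

Let $\lambda$ be an eigenvalue of $\theta_{\B}$. Lemma~\ref{lemrot}, for $n=1$, shows that $\lambda\neq 0$. Take
$D=\Bbbk[\theta_{\B}]$, and let $V$ be the one-dimensional $D$-module on which $\theta_{\B}$ acts as $\lambda$.
Write $\nu_n=\nu_n(\X,V)$. By Lemma~\ref{lemrot}, the operator $R_n^n$ acts on $W_{\B}(\one,\X^n)\otimes_DV$ as
$\lambda^{-1}$, for each $n\geq 1$. Consequently,
\begin{equation}\label{eqvafa}
\nu_1=\lambda^{-1}\dim\big(T(\B)\otimes_DV\big)\neq 0\qquad\text{and}\qquad\nu_n\in\mu_n\,\mathbb{Z}[\zeta_n],
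\end{equation}
where $\mu_n$ is any $n$-th root of $\lambda^{-1}$. By Proposition~\ref{proprec} and
Lemma~\ref{lemseq}\eqref{lemseq.2}, there is a finitely generated field $E$ containing $\lambda$ and all $\nu_n$.

Assume that $\lambda$ is not a root of unity. Call a prime $\ell$ {\em large} if $\lambda$ is not an $\ell$-th power
in $E$ and $\zeta_\ell\notin E$. All but finitely many primes are large. We claim that $\nu_n=0$ whenever $n\geq 1$
has a large prime divisor $\ell$.

Indeed, otherwise \eqref{eqvafa} gives $\mu_n\in E(\zeta_n)$. The element $\mu:=\mu_n^{n/\ell}$ is a root of
$t^\ell-\lambda^{-1}$, which is irreducible over $E$. Thus $E(\mu)$ has degree $\ell$ over $E$. Being contained in the
abelian extension $E(\zeta_n)$, it is normal over $E$ and hence contains $\zeta_\ell$. The degree of $\zeta_\ell$
over $E$ then divides $\ell$ and is smaller than $\ell$. So $\zeta_\ell\in E$, a contradiction.

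By the Chinese Remainder Theorem, there are $d(\X)$ consecutive integers greater than $1$, each of which has a large
prime divisor. Now Lemma~\ref{lemseq}\eqref{lemseq.1} implies $\nu_1=0$, which contradicts \eqref{eqvafa}.
\end{proof}

\subsection{Character values and the exponent}\label{s4.2}

For a $1$-morphism $\X$ which has a right adjoint, let $e(\X)$ be the least positive integer such that
$\theta_{\X}^{e(\X)}$ is unipotent. If $\cC$ is weakly fiat, define its {\em exponent} as the least common multiple
of the $e(\rU)$ for all indecomposable $\rU$. By Subsection~\ref{s2.5}, the exponent of $\cG_G$ is the exponent of $G$.

\begin{theorem}\label{thmexp}
Let $\X$ be a $1$-morphism which has a right adjoint, $e=e(\X)$ and $d=d(\X)$. For every character $\chi_V$ of $\cC$,
we have
\begin{displaymath}
\chi_V(\X)=\sum_{j=1}^{d}(-1)^{j-1}\binom{d}{j}\nu_{je}(\X,V)\qquad\text{and}\qquad\chi_V(\X)\in\mathbb{Z}[\zeta_e].
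\end{displaymath}
In particular, all characters of a weakly fiat $2$-category of exponent $e$ take values in $\mathbb{Z}[\zeta_e]$.
\end{theorem}

\begin{proof}
We have $(1-\theta_{\X}^e)^d=0$. Applying $\tau_0$ and using Lemmata~\ref{lemind} and \ref{lemtau} gives the formula.
The same identity shows that
\begin{displaymath}
q(j):=\nu_{je}(\X,V)=\tau_0\big((\theta_{\X}^e)^j\big),\qquad j\geq 0,
\end{displaymath}
is a polynomial in $j$ of degree less than $d$. By Lagrange interpolation, $q(0)=\chi_V(\X)$ is a rational linear
combination of the values of $q$ at any $d$ distinct positive integers. Choose two disjoint sets of $d$ primes, with
products $M$ and $M'$. Since $q(j)\in\mathbb{Z}[\zeta_{je}]$ for $j\geq 1$, we obtain
\begin{displaymath}
q(0)\in\mathbb{Q}(\zeta_{eM})\cap\mathbb{Q}(\zeta_{eM'})=\mathbb{Q}(\zeta_e).
\end{displaymath}
As $q(0)$ is an algebraic integer, it belongs to $\mathbb{Z}[\zeta_e]$. The last claim follows by additivity of
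characters.
\end{proof}

\section{Graded $2$-categories}\label{s5}

\subsection{Setup}\label{s5.1}

Let $\Gamma=\mathbb{Z}^r$, where $r\geq 0$. A {\em $\Gamma$-graded finitary} $2$-category $\cC$ is defined as in
Subsection~\ref{s1.2}, with the following changes:
\begin{itemize}
\item spaces of $2$-morphisms are finite dimensional $\Gamma$-graded vector spaces, and degrees add under both
compositions;
\item direct sums, idempotents, isomorphisms and indecomposability refer to $2$-morphisms of degree zero;
\item for all $\F$ and $\gamma\in\Gamma$, there is a {\em shift} $\F\langle\gamma\rangle$ together with an invertible
$2$-morphism $\F\to\F\langle\gamma\rangle$ of degree $\gamma$;
\item there are finitely many indecomposable $1$-morphisms up to isomorphism and shift.
\end{itemize}
Then $\Gr(\cC)$ is an algebra over $\Lambda:=\mathbb{Z}[v_1^{\pm1},\dots,v_r^{\pm1}]$, free of finite rank, where the
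monomial $v^\gamma$ acts by the shift $\langle\gamma\rangle$. Let $\mathbb{K}$ be an algebraic closure of
$\Bbbk(v_1,\dots,v_r)$. By a {\em character} of $\cC$ we now mean the character $\chi_V$ of a finite dimensional
$\mathbb{K}\otimes_\Lambda\Gr(\cC)$-module $V$. Choose compatible roots of the $v_i$ in $\mathbb{K}$ and set
\begin{displaymath}
\Lambda_n:=\mathbb{Z}[\zeta_n][v_1^{\pm1/n},\dots,v_r^{\pm1/n}].
\end{displaymath}
This ring is integrally closed. We denote its field of fractions by $K_n$.

We define $T(\X)$, $\theta_{\X}$, $d(\X)$, $N(\X)$ and $e(\X)$ by ignoring the grading. Once the grading is ignored,
each $1$-morphism is a direct sum of members of a fixed finite list. Hence all spaces $W_{\B}(\rG,\F)$ are finite
dimensional, and Theorem~\ref{thmvafa} applies with the same proof.

\subsection{Generalization of the main result}\label{s5.2}

\begin{theorem}\label{thmgraded}
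Let $\cC$ be a $\Gamma$-graded finitary $2$-category over $\Bbbk$, let $\chi_V$ be a character of $\cC$ and $\X$ a
$1$-morphism.
\begin{enumerate}[$($i$)$]
\item\label{thmgraded.1} We have $\chi_V(\X)\in\Lambda_{N(\X)}$.
\item\label{thmgraded.2} If $\X$ has a right adjoint, then $\chi_V(\X)\in\Lambda_{e(\X)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\widehat{W}(\rG,\F)$ in the same way as $W_{\one}(\rG,\F)$, allowing $y$ of any degree but imposing
\eqref{eqrel} only for $s$ of degree zero. Formula~\eqref{eqprod} makes $\widehat{T}:=\widehat{W}(\one,\one)$ an
algebra and $\widehat{W}(\rG,\F)$ a right $\widehat{T}$-module. The maps $L^m_f$, $\alpha_*$, $P$ and $Q$ are
well-defined homomorphisms of $\widehat{T}$-modules for $f$ and $\alpha$ of any degree, since they send the relation
for $s$ to the relation for $s$ or for $\X s$.

Define $\pi:\widehat{T}\to\Bbbk\otimes_{\mathbb{Z}}\Gr(\cC)$ by applying the formula in Lemma~\ref{lempi}, in the
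category of degree zero $2$-morphisms, to the degree zero component of $y$. Homogeneous endomorphisms of non-zero
degree are nilpotent. So $\widehat{T}$ is spanned by symbols $[\Y,y]$ in which $y$ is an identity or is homogeneous and
nilpotent, and $\pi$ is multiplicative as before. This makes $V$ a $\widehat{T}$-module. The element
$u_\gamma:=[\one\langle\gamma\rangle,\id]$ acts on it as $v^\gamma$.

Let $j:\one\to\one\langle\gamma\rangle$ be invertible of degree $\gamma$. Conjugation by $j$ shows that every
$2$-morphism $\rG\Y\one\langle\gamma\rangle\to\F\Y\one\langle\gamma\rangle$ has the form $y\,\one\langle\gamma\rangle$.
By \eqref{eqadd}, the space $\widehat{W}(\rG,\F)$ is therefore spanned by elements $[\rU,y]\cdot u_\gamma$ with $\rU$
in a finite list. Hence $\widehat{W}(\rG,\F)\otimes_{\widehat{T}}V$ is finite dimensional over $\mathbb{K}$.
Taking traces over $\mathbb{K}$, we obtain indicators $\nu_n\in\mathbb{K}$ with $\nu_0=\chi_V(\X)$. The proofs of
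Lemmata~\ref{lemtau} and \ref{lemshift} use only the maps listed above and cyclicity of the trace. They provide
$\Bbbk$-linear maps $\tau_m:T(\X)\to\mathbb{K}$ with the same properties as before. As in Proposition~\ref{proprec},
the sequence $(\nu_n)_{n\geq 0}$ is $d(\X)$-reversible.

Lemma~\ref{lemrot} changes as follows. Let $n\geq 1$ and let $y:\Y\to\X^n\Y$ be homogeneous of degree $\gamma$. Then
$s:=y\circ(\Y j)^{-1}:\Y\one\langle\gamma\rangle\to\X^n\Y$ has degree zero. Using \eqref{eqrel} and the interchange
law, we get
\begin{align*}
R_n^n[\Y,y]&=[\X^n\Y,(\X^ns)\circ(\X^n\Y j)]=[\Y\one\langle\gamma\rangle,(\X^n\Y j)\circ s]\\
&=[\Y\one\langle\gamma\rangle,y\,\one\langle\gamma\rangle]=[\Y,y]\cdot u_\gamma.
\end{align*}
Thus $\widehat{W}(\one,\X^n)\otimes_{\widehat{T}}V$ is spanned by eigenvectors of $R_n^n$ whose eigenvalues are
monomials $v^\gamma$. It follows that $\nu_n\in\Lambda_n$ for $n\geq 1$.

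Now Lemma~\ref{lemseq}\eqref{lemseq.3} gives $\chi_V(\X)\in K_{N(\X)}$. Since $\chi_V(\X)$ is integral over $\Lambda$,
claim~\eqref{thmgraded.1} follows. For claim~\eqref{thmgraded.2}, put $e=e(\X)$. The interpolation argument in the
proof of Theorem~\ref{thmexp} shows that $\chi_V(\X)\in\mathbb{Q}\Lambda_{eM}\cap\mathbb{Q}\Lambda_{eM'}$ for some
coprime $M$ and $M'$. Comparing exponents and coefficients, this intersection is $\mathbb{Q}\Lambda_e$, and we
conclude by integrality.
\end{proof}

\subsection{Classification of character fields}\label{s5.3}

The {\em field} of a character is the extension of $K_1=\mathbb{Q}(v_1,\dots,v_r)$ generated by its values.

\begin{theorem}\label{thmfields}
A field $E$ with $K_1\subset E\subset\mathbb{K}$ is the field of a character of some $\Gamma$-graded finitary
$2$-category over $\Bbbk$ if and only if $E\subset K_n$ for some $n$. In particular, the character fields of finitary
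$2$-categories over $\Bbbk$ are exactly the abelian number fields.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thmgraded}. Conversely, let $E\subset K_n$. The extension $K_n/K_1$ is Galois.
Put $H:=\mathrm{Gal}(K_n/E)$, and let $\Omega$ be the subgroup of $K_n^\times$ generated by $\zeta_n$ and the
$v_i^{1/n}$. This group is $H$-stable. It contains $\Gamma$, identified with $\{v^\gamma\}$, as a subgroup of finite
index which is fixed pointwise by $H$.

Let $A$ be the diagonalizable algebraic group over $\Bbbk$ with character group $\Omega$, and set $G:=A\rtimes H$. The
group $G$ is linearly reductive. Each $\gamma\in\Gamma$ extends to a character of $G$ which is trivial on $H$. The common
kernel $G_0$ of these characters is finite, and $G/G_0$ is a torus with character group $\Gamma$.

Consider the monoidal category whose objects are the finite dimensional rational $G$-modules and whose morphisms are
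the $G_0$-homomorphisms, graded by the weights of $G/G_0$. Morphisms of degree zero are $G$-homomorphisms, and shifts
are given by tensoring with elements of $\Gamma$. Each simple $G$-module is a summand of $\mathrm{Ind}_A^G\,\omega$ for
some $\omega\in\Omega$, so there are finitely many of them up to shift. After strictification, we obtain a
$\Gamma$-graded finitary $2$-category with one object.

Send a $G$-module to the sum of its $A$-weights, taken with multiplicities and computed in $K_n$. This is a
one-dimensional character with values in $K_n^H=E$. Its value at $\mathrm{Ind}_A^G\,\omega$ is
$\mathrm{Tr}_{K_n/E}(\omega)$. As $\Omega$ spans $K_n$ over $K_1$, these values span $E$ over $K_1$.
The last claim is the case $r=0$, combined with the Kronecker-Weber Theorem.
\end{proof}

\section{Examples}\label{s6}

\subsection{Matrices of $2$-representations}\label{s6.1}

In a finitary $2$-representation $\mathbf{M}$, each $1$-morphism $\F$ acts on the split Grothendieck group by a
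matrix with non-negative integer entries, see \cite{MM5}.

\begin{corollary}\label{corjones}
Let $\cC$ be a finitary $2$-category such that all simple $\Bbbk\otimes_{\mathbb{Z}}\Gr(\cC)$-modules are
one-dimensional. Then, for all $\mathbf{M}$ and $\F$, the eigenvalues of the matrix of $\F$ are cyclotomic integers.
If its spectral radius $\rho$ is less than $2$, then $\rho=2\cos(\pi/n)$ for some $n\geq 2$.
\end{corollary}

\begin{proof}
Each eigenvalue is a character value, so Theorem~\ref{thmmain} applies. By the Perron-Frobenius Theorem, $\rho$ is an
eigenvalue. As it is real and cyclotomic, all its Galois conjugates are real. They are eigenvalues as well, and hence
lie in $[-\rho,\rho]$. Kronecker's theorem on algebraic integers with all conjugates in $(-2,2)$ now gives the claim.
\end{proof}

For instance, no $\Bbbk$-linear endofunctor $\F$ of a finitary category satisfies $\F^3\cong\F\oplus\mathrm{Id}$ with
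$\mathrm{Id}$, $\F$ and $\F^2$ indecomposable and pairwise non-isomorphic. Such a functor would generate a finitary
$2$-category with Grothendieck ring $\mathbb{Z}[x]/(x^3-x-1)$, whereas the Galois group of $x^3-x-1$ is $S_3$.

\subsection{Positively based algebras without categorification}\label{s6.2}

Let $C$ be any finite dimensional $\mathbb{Q}$-algebra, of dimension $k$. By rescaling, choose a basis $b_1,\dots,b_k$
whose structure constants are integers divisible by $k+1$, and set $b_0:=-(b_1+\dots+b_k)$. For $0\leq i,j\leq k$,
write $b_ib_j=\sum_{l=0}^kc_{ij}^lb_l$ with $c_{ij}^0=0$. Let $m$ be a positive multiple of $k+1$. The elements
$x_i:=(b_i,m)$ form a basis of $C\times\mathbb{Q}$, and
\begin{displaymath}
x_ix_j=\sum_{l=0}^k\left(c_{ij}^l+\frac{m-\sum_hc_{ij}^h}{k+1}\right)x_l.
\end{displaymath}
For large $m$, all these coefficients are positive integers. Adjoining an identity, we obtain a positively based ring,
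in the sense of \cite{KM}, with two two-sided cells and with rational form $\mathbb{Q}\times\mathbb{Q}\times C$.

Now take
\begin{displaymath}
C=\left(\begin{array}{cc}E&E\\0&\mathbb{Q}\end{array}\right),\qquad\text{where }E=\mathbb{Q}(\sqrt[3]{2}).
\end{displaymath}
The resulting algebra is neither semi-simple nor commutative. Its center is $\mathbb{Q}^3$, so all its central
characters are rational. However, it has a character with field $E$. By Theorem~\ref{thmmain}, our ring is not the
Grothendieck ring of any finitary $2$-category over $\Bbbk$.

\subsection{Hecke algebras and other deformations}\label{s6.3}

Let $W$ be a finite Coxeter group. Graded Soergel bimodules over the complex coinvariant algebra of $W$ form a
$\mathbb{Z}$-graded fiat $2$-category whose Grothendieck ring is the Hecke algebra of $W$, see \cite{So,MM1}. By
Theorem~\ref{thmgraded}, all characters of this algebra take values in $\mathbb{Z}[\zeta_e][v^{\pm1/e}]$, where $e$ is
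the exponent. More precise fields are known in this case, see \cite{BC,Lu}. Our argument shows that a statement of
this form is forced by the existence of a finitary categorification alone.

In contrast, consider the $\mathbb{Z}[v,v^{-1}]$-algebra with basis $1,x$ and relation
\begin{displaymath}
x^2=1+(v+v^{-1})x.
\end{displaymath}
Its structure constants are non-negative and invariant under $v\mapsto v^{-1}$, and at $v=1$ its characters take the
cyclotomic values $1\pm\sqrt{2}$ on $x$. The discriminant $v^2+6+v^{-2}$ has simple roots different from zero, so it
is not a square in any $K_n$. Hence this algebra is not the Grothendieck ring of any $\mathbb{Z}$-graded finitary
$2$-category over $\Bbbk$.

\end{document}
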